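\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Cyclic splittings of pro-$p$ groups via retracts of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the pro-$p$ Rips--Sela theorems of Berdugo and
Zalesskii. A hyperbolic-elliptic pair of splittings makes the group a retract
of a free pro-$p$ product, and Fitting's lemma turns the retraction into a
free decomposition.
\end{abstract}

\section{Introduction}

The JSJ theory of Rips and Sela \cite{RS} starts from two theorems on the
relative position of two infinite cyclic splittings of a group. Berdugo and
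Zalesskii \cite{BZ} established pro-$p$ analogues of both. Our purpose is to
prove these analogues in a simpler way.

A \emph{$\Z_p$-splitting} of a pro-$p$ group $G$ is a non-fictitious
decomposition $G=A\amalg_C B$, or a proper decomposition $G=HNN(A,C,t)$, with
$C\cong\Z_p$. An element is \emph{elliptic} if it lies in a conjugate of a
vertex group ($A$ or $B$), and \emph{hyperbolic} if it does not. Two
$\Z_p$-splittings, over $C_1=\langle c_1\rangle$ and $C_2=\langle c_2\rangle$,
are \emph{elliptic-elliptic} (resp.\ \emph{hyperbolic-hyperbolic}) if each
$c_i$ is elliptic (resp.\ hyperbolic) in the other splitting. We call $G$
\emph{freely indecomposable} if it is not a free pro-$p$ product of two
non-trivial subgroups. The first theorem is \cite[Theorem 1.2]{BZ}.

\begin{theorem}\label{A}
Two $\Z_p$-splittings of a finitely generated freely indecomposable pro-$p$
group are always elliptic-elliptic or hyperbolic-hyperbolic.
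\end{theorem}

The second concerns normalizers. For $H=C_1$ it is
\cite[Theorems 1.4 and 5.10]{BZ}.

\begin{theorem}\label{B}
Let $G$ be a finitely generated pro-$p$ group with hyperbolic-hyperbolic
$\Z_p$-splittings over $C_1$ and $C_2$. Suppose that $N_G(H)$ is neither
procyclic nor infinite dihedral for some $1\neq H\leq C_1$.
\begin{enumerate}
\item[(i)] If $p>2$ and $G$ is freely indecomposable, then
$G\cong\Z_p\times\Z_p$.
\item[(ii)] If $p=2$ and $G$ has no splitting over a group of order $\leq2$,
then $G=N_G(C_1)=N_G(C_2)$ is virtually $\Z_2\times\Z_2$. More precisely, $G$
is $\Z_2\times\Z_2$, the pro-$2$ Klein bottle group, or
$N_1\amalg_{C_1}N_2$, where $[N_i:C_1]=2$ and each $N_i$ is $\Z_2$ or
infinite dihedral.
\end{enumerate}
\end{theorem}

In \cite{BZ} the vertex groups of one splitting are decomposed by means of
their action on the tree of the other. These actions may have infinite
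quotient graphs, so structure theorems are needed: the free product theorem
for actions with trivial edge stabilizers \cite[Theorem 9.6.1]{R}, and the
splitting theorem \cite[Theorem 4.2]{CZ}, which rests on the classification
of virtually free pro-$p$ groups \cite{HZ}. The descriptions of normalizers in
\cite[Propositions 8.1 and 8.2]{CZ} are used too.

We use none of these results, nor any Kurosh subgroup theorem. To prove
Theorem \ref{A} we do not decompose the vertex groups at all. If
$G=A_1\amalg_{C_1}B_1$ belongs to a hyperbolic-elliptic pair, then the map
$A_1\amalg B_1\to G$ has a section, simply because a pro-$p$ tree has no
non-trivial pro-$p$ coverings. Iterating two endomorphisms of $G$ then gives
$G=A'\amalg B'$ with $A'\leq A_1$ and $B'\leq B_1$.

Several of the ideas have precedents. That a finitely generated retract of a
free product inherits a free decomposition is known from the pro-$p$ Kurosh
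theorem \cite{HR,M}. Our proof adapts Fitting's lemma, which Wilkerson
\cite{W} used in a similar way for wedges of spaces. Lemma \ref{lift} is in
the spirit of Haran's relative projectivity \cite{H}, and Lemma \ref{norm} is
a variant of \cite[Proposition 8.2]{CZ}. The final step of Theorem
\ref{B}(i), rewriting $G$ as an amalgam to which Theorem \ref{A} applies, is
taken from \cite{BZ}. For $p=2$ we work in a product of two trees, as in
\cite{FP,Gu}.

Section \ref{prelim} lists the basic facts that we quote, and Section
\ref{retracts} contains the two main lemmas. Theorem \ref{A} is proved in
Section \ref{HE} and Theorem \ref{B} in Section \ref{HH}.

\medskip\noindent{\bf Conventions.} All groups are pro-$p$, all subgroups are
closed and all maps are continuous. Generation is topological,
$a^g=g^{-1}ag$, and $\Phi(G)$ is the Frattini subgroup.

\section{Preliminaries}\label{prelim}

\subsection{Pro-$p$ trees}

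We follow \cite{RZ,R}. A morphism of profinite graphs commutes with the
incidence maps $d_0,d_1$ and may send edges to vertices. A \emph{cochain} on a
profinite graph $\Gamma$ is a map $\Gamma\to\F_p$ vanishing on $V(\Gamma)$.
The \emph{coboundary} of $\varphi\colon V(\Gamma)\to\F_p$ is
$d\varphi=\varphi d_1-\varphi d_0$. The graph is connected if and only if
$d\varphi=0$ forces $\varphi$ to be constant. It is a pro-$p$ tree if and only
if, in addition, every cochain is a coboundary; this is the dual form of the
usual exact sequence.

Let $T$ be a pro-$p$ tree and $U$ a pro-$p$ group acting on it.
\begin{enumerate}
\item[(T1)] $T$ is simply connected: if a pro-$p$ group $R$ acts freely on a
profinite graph with quotient $T$, then $R$ permutes the components simply
transitively and each of them maps isomorphically onto $T$
\cite[Chapter 3]{R}.
\item[(T2)] The fixed set $T^U$ is empty or a subtree, and it is non-empty if
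$U$ is finite \cite[Theorems 3.7 and 3.9]{RZ}. Hence $U\cong\Z_p$ either
fixes a vertex or acts freely.
\item[(T3)] If $U$ fixes no vertex, there is a unique minimal $U$-invariant
subtree, and it lies in every $U$-invariant subtree \cite[Lemma 3.11]{RZ}.
\item[(T4)] If $\widetilde U$ is the subgroup generated by the vertex
stabilizers, then $U/\widetilde U$ is free pro-$p$ \cite[Corollary 3.6]{RZ}.
\item[(T5)] If $U\backslash T$ is \emph{finite}, then $U$ is the fundamental
group of the quotient graph of groups \cite[Theorem 6.6.1]{R}. Hence $U$ fixes
a vertex or splits over an edge stabilizer. We need this only for $p=2$.
\end{enumerate}
We also use that a free action of a profinite group $X$ on a profinite space
has a continuous section, so that the space is $X\times Y$ for a closed
transversal $Y$ \cite[Lemma 5.6.5]{RZbook}. Finally, a free pro-$p$ group with
a non-trivial procyclic normal subgroup is procyclic.

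\subsection{$\Z_p$-splittings}

The standard pro-$p$ tree of $G=A\amalg_CB$ (resp.\ $G=HNN(A,C,t)$, where
$C,C^t\leq A$) has edge set $G/C$ and vertex set $G/A\sqcup G/B$ (resp.\
$G/A$). The edge $gC$ goes from $gA$ to $gB$ (resp.\ $gtA$)
\cite[Theorem 4.1]{RZ}. As the splitting is non-fictitious, $G$ fixes no
vertex. The edge set is compact, so in a subtree other than a point every
vertex is an end of an edge.

Given two $\Z_p$-splittings $G=A_i\amalg_{C_i}B_i$ or $G=HNN(A_i,C_i,t_i)$,
$i=1,2$, we write $T_1,T_2$ for their standard trees. For $1\neq H\leq C_i$,
\begin{equation}\label{edges}
E(T_i^H)=N_G(H)/C_i .
\end{equation}
Indeed, $H$ fixes $gC_i$ exactly when $H^g\leq C_i$. In that case $H$ and
$H^g$ are subgroups of a procyclic group whose images in each finite quotient
of $G$ have the same order, so $H^g=H$.

\subsection{Normalizers}

\begin{lemma}\label{norm}
Let $N$ act on a pro-$p$ tree $T$, and let $H\cong\Z_p$ be a normal subgroup
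acting freely. The minimal $H$-invariant subtree $L$ is $N$-invariant. Let $K$
be the kernel of the action of $N$ on $L$, and let $Z$ be the centralizer of
$H$ in $N$.
\begin{enumerate}
\item[(a)] Every element of $Z$ that fixes a vertex of $T$ lies in $K$.
\item[(b)] Every element of $N\setminus Z$ inverts $H$. In particular $N=Z$
if $p>2$.
\item[(c)] Either $N/K\cong\Z_p$ acts freely on $L$, or $p=2$ and $N/K$ is
infinite dihedral, with vertex stabilizers of order $\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The invariance of $L$ follows from its uniqueness.

(a) The fixed subtree of such an element is $H$-invariant, so it contains $L$.

(b) The elements fixing a vertex form a closed set disjoint from the compact
set $H\setminus H^p$. So this set also misses $(H\setminus H^p)U_0$ for some
open normal subgroup $U_0$ of $N$. Put $U=HU_0$. Then
$\widetilde U\leq H^pU_0\neq U$, so $H\not\leq\widetilde U$. By (T4), $H$
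embeds in the free group $U/\widetilde U$ as a normal subgroup. Hence
$U/\widetilde U$ is procyclic and $[U,H]\leq H\cap\widetilde U=1$. Thus $N/Z$
is a finite $p$-subgroup of $\Z_p^\times$, and so lies in $\{\pm1\}$.

(c) We have $[K,H]\leq K\cap H=1$, so $K\leq Z$. By (a), $Z/K$ acts freely on
$L$. It is therefore free with non-trivial centre, that is, $Z/K\cong\Z_p$. An
element $g\in N\setminus Z$ inverts $H$, and hence $Z/K$. It also commutes
with $g^2\in Z$, so $g^2\in K$. This gives (c).
\end{proof}

\section{Retracts of free pro-$p$ products}\label{retracts}

Let $P=A\amalg B$ (resp.\ $P=A\amalg\langle\tau\rangle$ with
$\langle\tau\rangle\cong\Z_p$). View it as an amalgam (resp.\ HNN-extension)
over the trivial group, with standard tree $\widetilde T$. Let
$\pi\colon P\to G$ be an epimorphism that is injective on the vertex groups.
Then $R=\ker\pi$ acts freely on $\widetilde T$, and $G$ acts on
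$\Gamma(\pi)=R\backslash\widetilde T$. This graph has edge set $G$, and the
edge $g$ goes from $g\pi(A)$ to $g\pi(B)$ (resp.\ $g\pi(\tau)\pi(A)$).

\begin{lemma}\label{lift}
Let $X\leq G$ act on a pro-$p$ tree $S$, and let $f\colon S\to\Gamma(\pi)$ be
an $X$-morphism. Let $v\in V(S)$ and let $\tilde v\in\widetilde T$ lie over
$f(v)$. Then there are a homomorphism $s\colon X\to P$ with
$\pi s=\mathrm{id}_X$ and a lift $\tilde f\colon S\to\widetilde T$ of $f$ such
that $\tilde f(v)=\tilde v$ and $\tilde f(xm)=s(x)\tilde f(m)$ for all
$x\in X$, $m\in S$.
\end{lemma}

\begin{proof}
The group $\pi^{-1}(X)$ acts diagonally on the graph
$\{(m,\tilde m)\in S\times\widetilde T\mid f(m)=R\tilde m\}$, and $R$ acts on
it freely with quotient $S$. By (T1), the component of $(v,\tilde v)$ has the
form $\{(m,\tilde f(m))\mid m\in S\}$, and its stabilizer is a complement to
$R$ in $\pi^{-1}(X)$. Let $s$ be the inverse of $\pi$ on this complement.
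\end{proof}

In the next lemma $\pi$ need not be injective on the factors. We write
$r_A,r_B$ for the retractions of $A\amalg B$ onto $A$, $B$ that kill the other
factor.

\begin{lemma}\label{fitting}
Let $G$ be finitely generated, and let $\pi\colon A\amalg B\to G$ and
$s\colon G\to A\amalg B$ be homomorphisms with $\pi s=\mathrm{id}$. Then
\[G=A'\amalg B'\quad\text{with}\quad A'\leq\pi(A),\quad B'\leq\pi(B).\]
The image of $A'$ in $W=G/\Phi(G)$ is $\alpha^n(W)$ for large $n$, where
$\alpha=\pi r_As$.
\end{lemma}

\begin{proof}
Put $\beta=\pi r_Bs$. On the finite vector space $W$ we have
$\alpha+\beta=1$.

Let $\theta$ be the endomorphism of $A\amalg B$ equal to $s\pi$ on $A$ and to
the identity on $B$. Checking on each factor gives $\pi\theta=\pi$ and
$\pi r_A\theta=\alpha\pi r_A$. So $\theta^{n-1}s$ is again a section of $\pi$,
and using it in place of $s$ replaces $\alpha$ by $\alpha^n$. We may therefore
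assume that $\alpha$ is idempotent on $W$. Then so is $\beta=1-\alpha$, and
$W=\alpha(W)\oplus\beta(W)$.

Since $G$ is finitely generated, $\mathrm{End}(G)$ is a profinite monoid. So
$\alpha^{n!}$ and $\beta^{n!}$ converge to idempotents $\alpha^\omega$ and
$\beta^\omega$, which act on $W$ as $\alpha$ and $\beta$. Their images
$A'\leq\pi(A)$ and $B'\leq\pi(B)$ are retracts of $G$, so their Frattini
quotients are $\alpha(W)$ and $\beta(W)$. Hence the natural map
$\rho\colon A'\amalg B'\to G$ is an isomorphism on Frattini quotients.

Let $\sigma$ be the composite
\[G\xrightarrow{\ s\ }A\amalg B
\xrightarrow{\ \alpha^\omega\pi\,\amalg\,\beta^\omega\pi\ }A'\amalg B'.\]
On $W$ we have $\rho\sigma=\alpha^2+\beta^2=1$. Thus $\sigma$ and $\rho\sigma$
are onto modulo the Frattini subgroups, and hence onto. As $G$ is Hopfian,
$\rho\sigma$ is injective. So $\sigma$ is an isomorphism, and then so is
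$\rho$.
\end{proof}

\section{Excluding hyperbolic-elliptic $\Z_p$-splittings}\label{HE}

Theorem \ref{A} follows at once from the next statement.

\begin{theorem}\label{mixed}
Let $G$ be finitely generated, with two $\Z_p$-splittings such that $c_1$ is
hyperbolic in $T_2$ and $c_2$ is elliptic in $T_1$. Then $G=A'\amalg B'$ with
$1\neq A'\leq A_1$ and $1\neq B'\leq B_1$ (resp.\
$1\neq B'\leq\langle t_1\rangle$).
\end{theorem}

\begin{proof}
Let $P=A_1\amalg B_1$ (resp.\ $P=A_1\amalg\langle\tau\rangle$), and let
$\pi\colon P\to G$ be the natural map (with $\tau\mapsto t_1$). The graph
$\Gamma(\pi)$ has the same vertices as $T_1$, and its edge $g$ has the same
ends as $gC_1$. We construct a section of $\pi$.

Let $v\in V(T_1)$ be fixed by $C_2$, and choose $\tilde v\in\widetilde T$ over
it. Let $X$ be a vertex group of the second splitting. The conjugates of $C_1$
act freely on $T_2$, so they meet $X$ trivially. Thus $X$ acts freely on
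$G/C_1$. Choose a section of $G\to G/C_1$ over a closed $X$-transversal and
extend it $X$-equivariantly. Together with the identity on vertices, this is
an $X$-morphism $T_1\to\Gamma(\pi)$. Lemma \ref{lift} gives
$s_X\colon X\to P$ and $\tilde f_X\colon T_1\to\widetilde T$ with
$\tilde f_X(v)=\tilde v$. Since $R$ acts freely on $\widetilde T$,
\begin{equation}\label{unique}
\text{if $x\in X$ fixes a vertex $u$, then $s_X(x)$ is the only lift of $x$
fixing $\tilde f_X(u)$.}
\end{equation}

If $G=A_2\amalg_{C_2}B_2$, then (\ref{unique}) with $u=v$ shows that $s_{A_2}$
and $s_{B_2}$ agree on $C_2$. So they define a section of $\pi$.

If $G=HNN(A_2,C_2,t_2)$, choose a lift $\tilde t\in P$ of $t_2$ with
$\tilde t^{-1}\tilde v=\tilde f_{A_2}(t_2^{-1}v)$. This is possible because
$R$ is transitive on fibres. For $c\in C_2$ the element
$s_{A_2}(c)^{\tilde t}$ lifts $c^{t_2}$ and fixes this vertex, so it equals
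$s_{A_2}(c^{t_2})$ by (\ref{unique}). So $s_{A_2}$ and $t_2\mapsto\tilde t$
define a section of $\pi$.

Now Lemma \ref{fitting} gives $G=A'\amalg B'$. As $A_1$ and $B_1$ (resp.\
$\langle t_1\rangle$) are proper subgroups of $G$, neither factor is trivial.
\end{proof}

\section{Hyperbolic-hyperbolic $\Z_p$-splittings}\label{HH}

Fix a hyperbolic-hyperbolic pair and a subgroup $1\neq H\leq C_1$ such that
$N=N_G(H)$ is neither procyclic nor infinite dihedral. Apply Lemma \ref{norm}
to the action of $N$ on $T_2$. The kernel $K$ is non-trivial by (c), and it
fixes an edge. After conjugating the second splitting we have $K\leq C_2$. So
$K\cong\Z_p$ is normal in $N$ and acts freely on $T_1$.

Put $L_1=T_1^H$. The minimal $K$-invariant subtree of $T_1$ lies in $L_1$, is
$N$-invariant and contains an edge. By (\ref{edges}) it is all of $L_1$. Let
$v,w$ be the initial and terminal vertices of the edge $1C_1$.

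\begin{lemma}\label{cases}
The kernel of the action of $N$ on $L_1$ is $C_1$, so $N=N_G(C_1)$. Moreover,
one of the following holds.
\begin{enumerate}
\item[(a)] $G=HNN(A_1,C_1,t)$ and $N=C_1\rtimes\langle t\rangle$, where $t$
centralizes $C_1$, or $p=2$ and $t$ inverts $C_1$.
\item[(b)] $p=2$, $w\notin Nv$, and $N/C_1$ is infinite dihedral. Each of
$N_v,N_w$ contains $C_1$ with index $2$ and is $\Z_2$ or infinite dihedral.
\end{enumerate}
In case (a), if $G$ is finitely generated and freely indecomposable, then
$G=N$.
\end{lemma}

\begin{proof}
Let $K'$ be the kernel, so that $K'\leq C_1\leq N_v\cap N_w$. Lemma
\ref{norm}(c), applied to $K$ acting on $T_1$, describes the action of $N/K'$
on $L_1$. Put $N_0=\langle N_v,t\rangle$ if $w=tv$ with $t\in N$, and
$N_0=\langle N_v,N_w\rangle$ if $w\notin Nv$. The map $gC_1\mapsto gN_0$
extends to a morphism from the connected graph $L_1$ onto the edgeless graph
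$N/N_0$. Hence $N=N_0$.

Suppose $w=tv$. Then the first splitting is an HNN-extension and
$t\in t_1A_1$, so we may take $t$ as its stable letter. The homomorphism
$G\to\Z_p$ that kills $A_1$ and sends $t$ to $1$ maps $N/K'$ onto $\Z_p$. So
$N/K'$ is not dihedral, and it acts freely on $L_1$. Hence $N_v=C_1=K'$ and
$N=C_1\rtimes\langle t\rangle$. Lemma \ref{norm}(b) for $H$ now gives (a).

In this case, comparing presentations gives $G=A_1\amalg_{C_1}N$. If
$A_1\neq C_1$, this is a $\Z_p$-splitting in which $K$, and hence $C_2$, is
elliptic, whereas $c_1$ is hyperbolic in $T_2$. Theorem \ref{A} therefore
gives the last assertion.

Suppose $w\notin Nv$. The infinite group $N/K'$ is generated by two vertex
stabilizers. So it is dihedral, and $N_v/K'$, $N_w/K'$ are distinct subgroups
of order $2$. Hence $C_1=K'$. If $N_v$ inverts $H$, it is infinite dihedral.
Otherwise it is abelian. An involution in it would fix a vertex of $T_2$, and
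so would lie in $K\cong\Z_2$ by Lemma \ref{norm}(a). Thus $N_v\cong\Z_2$. The
same argument applies to $N_w$.
\end{proof}

\subsection{$p>2$}

Only case (a) of Lemma \ref{cases} can occur, so $G=N\cong\Z_p\times\Z_p$.
This proves Theorem \ref{B}(i). We also recover
\cite[Corollary 1.5 and Theorem 1.6]{BZ}.

\begin{corollary}
Let $p>2$ and let $G$ be non-abelian, finitely generated and freely
indecomposable, with a hyperbolic-hyperbolic pair of $\Z_p$-splittings. Then
the fixed set in $T_i$ of any non-trivial element has diameter at most $2$.
Moreover, $C_i$ is malnormal in $A_i$ or $B_i$ (resp.\ $C_i$ or $C_i^{t_i}$ is
malnormal in $A_i$).
\end{corollary}

\begin{proof}
For $1\neq J\leq C_i$ the group $N_G(J)$ is procyclic by Theorem \ref{B}(i).
By (\ref{edges}), $T_i^J$ is a finite edge-transitive tree, and hence a star.
This gives the first claim, since an element fixing two vertices fixes an
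edge. The stars grow as $J$ decreases, so one end $u$ of the edge $1C_i$ is a
leaf in all of them. This means that $C_i$ is malnormal in $G_u$.
\end{proof}

\subsection{$p=2$}

We need a special case of \cite[Theorem 9.6.1]{R}. It too follows from the
lemmas of Section \ref{retracts}.

\begin{lemma}\label{free}
Let $G$ be a finitely generated, freely indecomposable pro-$2$ group that is
not procyclic. If $G$ acts on a pro-$2$ tree $S$ with trivial edge
stabilizers, then it fixes a vertex.
\end{lemma}

\begin{proof}
Suppose first that a subgroup $U$ of index $2$ contains all vertex
stabilizers. Take $x\notin U$ and define
$\pi\colon U\amalg\langle\tau\rangle\to G$ by $\tau\mapsto x$. As $G/U$ acts
freely on $U\backslash V(S)$, there is a $G$-map $\psi\colon V(S)\to G/U$. The
edges whose ends have different images form a clopen set $\Omega$ on which $G$
acts freely. Choose a closed transversal $Y$ of $\Omega$ with $\psi d_0(y)=U$
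for all $y\in Y$. Put $f(gy)=g$ on $\Omega$ and $f=\psi d_0$ elsewhere. This
is a $G$-morphism $S\to\Gamma(\pi)$. By Lemmas \ref{lift} and \ref{fitting},
$G=A'\amalg B'$ with $A'\leq U$ and $B'\leq\langle x\rangle$, a contradiction.

So the images of the vertex stabilizers span $W=G/\Phi(G)$. If no vertex is
fixed, these images are proper subspaces. Then there are vertices $u,u'$ whose
stabilizers have distinct non-zero images, and they lie in different orbits.
Partition $V(S)$ into invariant clopen sets $V'\ni u$ and $V''\ni u'$. Let
$\Omega$ be the clopen set of edges joining the two parts, reoriented so that
they all start in $V'$.

Let $\pi\colon G\amalg G\to G$ be the identity on each factor, so that
$\Gamma(\pi)$ has two vertices. Map $\Omega$ equivariantly to the edge set
$G$, and map the rest of $S$ to the two vertices according to the partition.
Lemma \ref{lift} gives a section $s$ of $\pi$ for which $s(G_u)$ is conjugate
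into the first factor and $s(G_{u'})$ into the second. The map $\alpha$ of
Lemma \ref{fitting} is then the identity on the image of $G_u$ in $W$, and
zero on that of $G_{u'}$. So $1\neq A'\neq G$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
The group $N_G(K)\geq N$ preserves the minimal $K$-invariant subtree $L_1$,
so it normalizes its pointwise stabilizer $C_1$. Hence $N_G(K)=N$. We may
therefore apply Lemma \ref{cases} with the splittings interchanged and $K$ in
place of $H$. It shows that $N=N_G(C_2)$ and that $C_2$ acts trivially on
$L_2=T_2^K$, which has edge set $N/C_2$. As $C_1\cap C_2=1$ and $N/C_1$ is
virtually $\Z_2$, the subgroup $C_1\times C_2$ is open in $N$.

It remains to prove that $G=N$ in case (b) of Lemma \ref{cases}. For then
$w\notin Gv$, so the first splitting is $G=N_v\amalg_{C_1}N_w$, as required.

The product $T_1\times T_2$ consists of vertices, \emph{horizontal} edges
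$V(T_1)\times E(T_2)$, \emph{vertical} edges $E(T_1)\times V(T_2)$, and
squares. Put $\Pi=L_1\times L_2$, and call its translates $g\Pi$, for
$gN\in G/N$, \emph{planes}. An edge of $gL_i$ determines $gN$, so no two
planes share an edge. Let $\Delta$ be the profinite graph formed by the
vertices and edges of all planes, and let
$\Sigma=\Delta\cup(V(T_1)\times T_2)$.

\medskip
\emph{Step 1. The graph $\Sigma$ is connected, and a cochain $f$ on $\Sigma$
that sums to zero around every square of every plane is a coboundary.}

The subgraphs $\{u\}\times T_2$ are connected and there is a vertical edge
over each edge of $T_1$, so $\Sigma$ is connected. The cochain $f(u,\cdot)$ on
the tree $T_2$ is a locally constant function of $u\in V(T_1)$. After
subtracting a coboundary we may thus assume that $f$ vanishes on horizontal
edges. For $e=gC_1$, the condition on squares now says that $f(e,\cdot)$ is
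constant on the vertices of the connected graph $gL_2$. So $f$ is pulled back
from a cochain on the tree $T_1$, and is a coboundary.

\medskip
\emph{Step 2. The graph $\Delta$ is connected.}

Let $S$ be obtained from $\Sigma$ by collapsing each component of $\Delta$ to
a vertex. A cochain on $S$ pulls back to a cochain vanishing on $\Delta$. By
Step 1 this is $d\varphi$ for some $\varphi$, which is constant on the
components of $\Delta$ and so descends to $S$. Thus $S$ is a pro-$2$ tree. Its
edges are horizontal, so their stabilizers are trivial, because $C_2$ acts
freely on $T_1$. By Lemma \ref{free}, $G$ fixes a vertex of $S$. Since $G$
fixes no vertex of $T_1$, this vertex is a component of $\Delta$. It contains
the edges and vertices of one plane, and hence of all planes.

\medskip
\emph{Step 3. $G=N$.}

Let $\Theta$ be the profinite graph with vertex set $G/N\sqcup V(\Delta)$ and
with an edge $(gN,x)$ from $gN$ to $x$ for each vertex $x$ of $g\Pi$. It is
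connected by Step 2. Given a cochain $c$ on $\Theta$, put
\[f(m)=c(gN,d_1m)-c(gN,d_0m)\qquad\text{for each edge $m$ of $g\Pi$,}\]
and extend $f$ continuously from $\Delta$ to a cochain on $\Sigma$. By Step 1,
$f=d\varphi$. Then $\varphi(x)-c(gN,x)$ does not depend on the vertex $x$ of
$g\Pi$. Calling this value $\varphi(gN)$, we get $c=d\varphi$ on $\Theta$. So
$\Theta$ is a pro-$2$ tree.

The group $N$ has finitely many orbits on the vertices of $\Pi$, since
$C_1\backslash N/C_2$ is finite. Hence $G\backslash\Theta$ is finite. An edge
stabilizer of $\Theta$ is conjugate to some $N_{u_1}\cap N_{u_2}$ with
$u_i\in V(L_i)$. This group meets $C_1$ trivially and $[N_{u_1}:C_1]=2$, so it
has order at most $2$. By (T5) and the hypothesis, $G$ fixes a vertex of
$\Theta$. That vertex is not in $V(\Delta)$, as $G$ fixes no vertex of $T_1$.
So it lies in $G/N$, and $G=N$.
\end{proof}

\end{document}
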